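\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Minimal actions of homeomorphism groups are proximal]
{Minimal actions of the homeomorphism groups of spheres and of the Hilbert
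cube are proximal}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be the homeomorphism group of the Hilbert cube, or the group of
orientation preserving homeomorphisms of a sphere of any dimension. We prove
that the universal minimal system $\Mcal(G)$ is proximal. Hence its Ellis
group is trivial, no minimal $G$-space has a non-trivial automorphism, and
every family of minimal $G$-spaces has exactly one minimal joining. This holds
although, for the Hilbert cube and for spheres of dimension at least three,
$\Mcal(G)$ is known to be non-metrizable and to have only meager orbits. For
the Hilbert cube we also determine the homotopy type of $\Mcal(G)$: it is
contractible. The results extend to Tychonoff cubes, to balls relative to their
boundary and, as regards proximality, to Euclidean spaces. Among closed
orientable surfaces the sphere is the only one with a proximal universal
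minimal system. In place of Ramsey theory the proof uses the Alexander trick,
which yields strict contractions of the universal ambit.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Universal minimal systems and hyperspace actions}

Let $G$ be a Hausdorff topological group. A \textbf{$G$-space} is a non-empty
compact Hausdorff space with a jointly continuous action of $G$, and a
\textbf{homomorphism} is a continuous equivariant map. A $G$-space is
\textbf{minimal} if all its orbits are dense. We write $(\Scal(G),e_0)$ for the
\textbf{universal ambit}. For each point $y$ of a $G$-space $Y$ there is exactly
one homomorphism $\Scal(G)\to Y$ sending $e_0$ to $y$, and we denote it by
$p\mapsto py$. The minimal subspaces of $\Scal(G)$ are all isomorphic and map
onto every minimal $G$-space. Any one of them is the \textbf{universal minimal
system} $\Mcal(G)$. Its automorphism group is the \textbf{Ellis group} of $G$.

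A $G$-space $Y$ is \textbf{proximal} if the orbit closure of every pair in
$Y\times Y$ meets the diagonal. Factors of proximal spaces are proximal, so
$\Mcal(G)$ is proximal exactly when every minimal $G$-space is. For this
background see \cite{Gl76} and \cite{dV93}.

Let $\Exp(X)$ be the space of non-empty closed subsets of a compact space $X$,
with the Vietoris topology. Homeomorphism groups carry the compact-open
topology. Following \cite{GG11}, we call the actions of a group
$G\le\Homeo(X)$ on the spaces $\Exp((\Exp X)^k)$, $k\ge1$, its
\textbf{hyperspace actions}. Their role is explained by a result of Uspenskij
\cite{U09}.

\begin{thm}\label{thm:usp}
Let $X$ be compact and $G\le\Homeo(X)$. Then $\Mcal(G)$ embeds in a product of
$G$-spaces, each of which is a minimal subspace of one of the hyperspace
actions.
\end{thm}

\subsection{Maximal chains, manifolds and the Hilbert cube}

In dimensions zero and one, $\Mcal(G)$ has been computed in several basic cases.
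For the Cantor set it is the space of maximal chains of closed subsets, by
Glasner and Weiss \cite{GW03}. Glasner and Gutman \cite{GG12} extended this to
all h-homogeneous zero-dimensional compact spaces, and in \cite{GG11} they
listed the minimal subspaces of $\Exp(\Exp X)$ for these spaces. For the
orientation preserving homeomorphisms of the circle, $\Mcal(G)$ is the circle,
by Pestov \cite{P98}. All these results rest on Ramsey theorems.

Now let $X$ be a closed manifold of dimension at least two, or the Hilbert cube.
To describe $\Mcal(\Homeo(X))$ is a well known open problem \cite{P07}. The
results on it so far say that this system is large. Uspenskij \cite{U00} showed
that it is not $X$. Gutman \cite{G08} showed that the maximal chains of continua
form a minimal system on which the action is not transitive. Gutman, Tsankov
and Zucker \cite{GTZ21} proved that in dimension at least three, and for the
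Hilbert cube, the universal minimal system is non-metrizable and all its orbits
are meager. Basso, Codenotti and Vaccaro \cite{BCV25} obtained
non-metrizability for closed surfaces other than the sphere and the projective
plane.

When $G$ is Polish and $\Mcal(G)$ is metrizable, the Ellis group can be read off
from the stabilizer of a generic point \cite{MNT16,BMT17}. For the groups of
\cite{GTZ21} there is no such point. Nor do the familiar non-metrizable examples
suggest a simple answer: for a countably infinite discrete group, $\Mcal(G)$ is
never proximal \cite{GTWZ21}.

\subsection{The main theorem}

Let $I=[-1,1]$, let $D^n$ be the closed unit ball of $\R^n$, and let
$\Homeo(D^n,\partial)$ be the group of its homeomorphisms which fix every
boundary point. The subscript $+$ indicates that orientation is preserved, and
the subscript $0$ indicates the identity component.

\begin{thm*}
Let $G$ be one of the following groups, where $n\ge1$ is arbitrary.
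\begin{enumerate}
\item $\Homeo(I^\kappa)$, for an infinite cardinal $\kappa$. The case
$\kappa=\aleph_0$ is the Hilbert cube.
\item $\Homeo(D^n,\partial)$.
\item $\Homeo_+(\R^n)$.
\item $\Homeo_+(S^n)$.
\end{enumerate}
Then $\Mcal(G)$ is proximal. In cases {\rm(1)} and {\rm(2)} it is also
contractible as a topological space.
\end{thm*}

For $n=1$ this is contained in \cite{P98}. The theorem does not give an explicit
model of $\Mcal(G)$, and that problem remains open. It does settle how the
minimal $G$-spaces are related to one another (Section \ref{sec:hyper}):
\begin{itemize}
\item there is at most one homomorphism between any two of them, and in
particular the Ellis group is trivial;
\item every product of them has a unique minimal subspace;
\item every continuous cocycle on one of them, with values in a compact group,
is a coboundary.
\end{itemize}
It also sharpens Theorem \ref{thm:usp}. The system $\Mcal(G)$ is the only
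minimal subspace of the product of all the minimal hyperspace actions.

The closest earlier statement we know concerns a single minimal system. It is
shown in \cite{G08} that in dimension at least three the space of maximal chains
of continua is strongly proximal. The theorem above treats all minimal systems
at once. Unlike the result of \cite{G08}, it depends on the global topology of
the manifold, and for orientable surfaces we can say exactly how.

\begin{thm*}
Let $X$ be a closed connected orientable surface. Then $\Mcal(\Homeo_0(X))$ is
proximal if and only if $X$ is the sphere.
\end{thm*}

The idea of the proof of the main theorem is as follows. A right invariant
metric on $G$ induces a metric $\partial$ on $\Scal(G)$, in general finer than
the compact topology. This metric is due to Ben Yaacov and was applied to
universal minimal systems in \cite{BMT17}. Endomorphisms of $\Scal(G)$ do not
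increase it. We observe that a variant of Alexander's trick \cite{A23} produces
strict $\partial$-contractions of $\Scal(G)$. They are not equivariant, but they
converge uniformly to an equivariant map. A classical device for non-expansive
maps of bounded convex sets (see \cite{GK90}) then provides approximate fixed
points. Compactness turns these into a fixed point, and a homomorphism of a
minimal system to itself which fixes a point is the identity.

\section{Contractions of the universal ambit}

This section deals with general topological groups. Homeomorphism groups return
in Section \ref{sec:examples}.

\subsection{Lipschitz functions}

\begin{defn}
A \textbf{gauge} on $G$ is an upward directed family $\Dcal$ of bounded right
invariant pseudometrics which generates the topology of $G$. For $d\in\Dcal$ put
\[
\Lip(d)=\{f:G\to\R\ :\ |f(g)-f(h)|\le d(g,h)\ \text{for all }g,h\in G\}.
\]
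\end{defn}

Fix a gauge $\Dcal$. It generates the right uniformity of $G$. We identify
$g\in G$ with $ge_0\in\Scal(G)$. Then $\Scal(G)$ is the Samuel compactification
of $G$, which means that every uniformly continuous map from $G$ to a compact
space extends continuously to $\Scal(G)$. In particular this applies to the
members of $\Lip(d)$, and we use the same letter for a function and its
extension.

Let $\widehat G$ be the completion of $G$ in the right uniformity. The
pseudometrics of $\Dcal$ and the left action of $G$ extend to $\widehat G$. The
inclusion of $G$ in $\Scal(G)$ extends to an equivariant uniformly continuous
map $\widehat G\to\Scal(G)$. Through this map each $f\in\Lip(d)$ becomes a
function on $\widehat G$, which is still $1$-Lipschitz for $d$.

\begin{defn}
For $d\in\Dcal$ and $p,q\in\Scal(G)$ let
\[
\partial_d(p,q)=\sup\{|f(p)-f(q)|\ :\ f\in\Lip(d)\}.
\]
\end{defn}

This is a pseudometric, bounded by the $d$-diameter of $G$. As a supremum of
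continuous functions it is lower semicontinuous on $\Scal(G)\times\Scal(G)$.

\begin{lem}\label{lem:lip}
\begin{enumerate}
\item The functions in $\bigcup_{d\in\Dcal}\Lip(d)$ separate the points of
$\Scal(G)$. Hence they generate its topology.
\item If $\psi:\Scal(G)\to\Scal(G)$ is a homomorphism, then
$\partial_d(\psi p,\psi q)\le\partial_d(p,q)$ for all $d$, $p$ and $q$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $f$ be continuous on $\Scal(G)$ and let $\varepsilon>0$. Choose
$d\in\Dcal$ and $\delta>0$ so that $d(g,h)\le\delta$ implies
$|f(g)-f(h)|\le\varepsilon$. For $K>2\|f\|_\infty/\delta$ the function
\[
g\mapsto\inf_{h\in G}\bigl(f(h)+Kd(g,h)\bigr)
\]
is $K$-Lipschitz and lies between $f-\varepsilon$ and $f$. So the scalar
multiples of our functions are dense in $C(\Scal(G))$.

(2) Let $f\in\Lip(d)$ and $g,h\in G$. By right invariance,
$|f(gr)-f(hr)|\le d(g,h)$ for every $r\in G$. By continuity the same holds for
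every $r\in\Scal(G)$. Taking $r=\psi(e_0)$ shows that $f\circ\psi\in\Lip(d)$,
and the claim follows.
\end{proof}

\subsection{Alexander contractions}

\begin{defn}\label{def:contraction}
An \textbf{Alexander contraction} of $(G,\Dcal)$ is a family of maps
$C_s:G\to\widehat G$, $0\le s\le1$, with the following properties. For every
$d\in\Dcal$ there is a constant $L_d$ such that, for all $g,h\in G$ and
$s,t\in[0,1]$,
\begin{enumerate}
\item[(A1)] $C_1(gh)=gC_1(h)$;
\item[(A2)] $d(C_sg,C_sh)\le s\,d(g,h)$;
\item[(A3)] $d(C_sg,C_tg)\le L_d|s-t|$.
\end{enumerate}
\end{defn}

Note that $C_1$ is only required to be equivariant. In the examples it is not
the identity, and this freedom is what makes the uniform estimate (A3) possible.

By (A2), the composition of $C_s$ with $\widehat G\to\Scal(G)$ is uniformly
continuous. It therefore extends to a continuous map $\Scal(G)\to\Scal(G)$,
which we again call $C_s$.

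\begin{lem}\label{lem:extension}
The extended maps have the following properties.
\begin{enumerate}
\item $\partial_d(C_sp,C_sq)\le s\,\partial_d(p,q)$.
\item $\partial_d(C_sp,C_tp)\le L_d|s-t|$.
\item $C_1$ is a homomorphism and $C_0$ is constant.
\item The map $(s,p)\mapsto C_sp$ is continuous on $[0,1]\times\Scal(G)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $f\in\Lip(d)$. By (A2), the restriction of $f\circ C_s$ to $G$ is
$s$-Lipschitz. This gives (1), and with Lemma \ref{lem:lip}(1) it shows that
$C_0$ is constant. By (A3), $|f(C_sp)-f(C_tp)|\le L_d|s-t|$ for $p\in G$, hence
for all $p\in\Scal(G)$. This gives (2). The identity (A1) also passes to
$\Scal(G)$ by density. Finally, $f(C_sp)$ is continuous in $p$, and Lipschitz in
$s$ uniformly in $p$. So it is jointly continuous, and (4) follows from Lemma
\ref{lem:lip}(1).
\end{proof}

\subsection{The fixed point argument}

\begin{prop}\label{prop:key}
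Suppose that $(G,\Dcal)$ has an Alexander contraction. Let $M$ be a minimal
subspace of $\Scal(G)$ and let $\psi:\Scal(G)\to M$ be any homomorphism. Then
\[
\psi(C_1m)=m\qquad\text{for all }m\in M.
\]
\end{prop}

\begin{proof}
For $d\in\Dcal$ and $\varepsilon>0$ set
\[
Z(d,\varepsilon)=\{m\in M\ :\ \partial_d(\psi C_1m,m)\le\varepsilon\}.
\]
This set is closed, because $\partial_d$ is lower semicontinuous. We claim that
it is non-empty.

Choose $s<1$ with $L_d(1-s)\le\varepsilon/2$. Let $T:M\to M$ be the restriction
of $\psi\circ C_s$. By Lemmas \ref{lem:lip}(2) and \ref{lem:extension}(1),
\[
\partial_d(Tm,Tm')\le s\,\partial_d(m,m')\qquad(m,m'\in M).
\]
Let $\Delta$ be the $d$-diameter of $G$ and choose $k$ with
$s^k\Delta\le\varepsilon/2$. Take any $m_0\in M$ and put $m=T^km_0$. Then
\[
\partial_d(Tm,m)\le s^k\,\partial_d(Tm_0,m_0)\le\varepsilon/2.
\]
By Lemmas \ref{lem:lip}(2) and \ref{lem:extension}(2) we also have
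\[
\partial_d(\psi C_1m,Tm)\le\partial_d(C_1m,C_sm)\le\varepsilon/2.
\]
Thus $m\in Z(d,\varepsilon)$, and the claim is proved.

Since $\Dcal$ is directed, the sets $Z(d,\varepsilon)$ have the finite
intersection property. So they have a common point, and by Lemma
\ref{lem:lip}(1) this point is fixed by $\psi\circ C_1$. Now $\psi\circ C_1$ is
a homomorphism, so its fixed points in $M$ form a closed invariant set. By
minimality this set is all of $M$.
\end{proof}

\begin{thm}\label{thm:criterion}
If $(G,\Dcal)$ has an Alexander contraction, then $\Mcal(G)$ is proximal and
contractible.
\end{thm}

\begin{proof}
Let $M\subset\Scal(G)$ be minimal, fix $m_0\in M$, and put $p=C_1m_0$. For each
$m\in M$, apply Proposition \ref{prop:key} to the homomorphism
$\psi_m:\Scal(G)\to M$ given by $\psi_m(q)=qm$. We get
\[
pm=\psi_m(C_1m_0)=m_0.
\]
Hence, if $(g_i)$ is a net in $G$ converging to $p$, then $g_im\to m_0$ for
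every $m\in M$. In particular $M$ is proximal.

Now fix one homomorphism $\psi:\Scal(G)\to M$. By Lemma \ref{lem:extension}(4),
the map $(s,m)\mapsto\psi(C_sm)$ is continuous from $[0,1]\times M$ to $M$. It
is constant at $s=0$, and by Proposition \ref{prop:key} it is the identity at
$s=1$.
\end{proof}

\section{Cubes, balls and spheres}\label{sec:examples}

In the next two subsections $X$ is a compact convex set, and $\Dcal$ consists of
pseudometrics which define uniform convergence on $C(X,X)$. This space of maps
is complete. So $\widehat G$ is the closure of $G$ in $C(X,X)$, and $G$ acts on
it by composition on the left.

\subsection{Cubes}

Let $X=I^\kappa$ with $\kappa$ infinite, and let $G=\Homeo(X)$. For a non-empty
finite set $E\subset\kappa$ put
\[
d_E(g,h)=\sup_{x\in X}\ \max_{i\in E}\ |g(x)_i-h(x)_i|.
\]
These pseudometrics form a gauge on $G$. For $0\le s\le1$ define
\[
A_s:X\times X\to X,\qquad A_s(x,y)=sx+(1-s)y.
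\]
For the Hilbert cube, the next lemma is a very special case of Chapman's
approximation theorem for cell-like maps \cite{C76}. We give a direct proof.

\begin{lem}\label{lem:near}
Each $A_s$ is a uniform limit of homeomorphisms $X\times X\to X$.
\end{lem}

\begin{proof}
Let $a:I^2\to I$ be given by $a(x,y)=sx+(1-s)y$. We first show that $a$ can be
uniformly approximated by the first coordinate of a homeomorphism of $I^2$.
This is clear for $s=0$ and $s=1$, so let $0<s<1$. For a small $\delta>0$
consider the convex polygon
\[
P=\{z\in I^2\ :\ |a(z)|\le1-\delta\}.
\]
Since $(1-\delta)I^2\subset P\subset I^2$, the radial homeomorphism $I^2\to P$
has the form $z\mapsto\lambda(z)z$ with $1-\delta\le\lambda(z)\le1$. The level
sets of $a$ in $P$ are non-degenerate segments whose endpoints vary
continuously. Parametrizing each of them affinely by $I$ gives a homeomorphism
$P\to I^2$ with first coordinate $a/(1-\delta)$. The composition
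$I^2\to P\to I^2$ has first coordinate $\lambda a/(1-\delta)$, and this differs
from $a$ by at most $\delta/(1-\delta)$.

Now let $E\subset\kappa$ be finite. Applying such a homeomorphism to the pair
$(x_i,y_i)$ for each $i\in E$, we obtain a homeomorphism
\[
X\times X\longrightarrow
I^E\times\bigl(I^E\times I^{\kappa\setminus E}\times I^{\kappa\setminus E}\bigr)
\]
whose first component is as close as we wish to the $E$-coordinates of $A_s$.
As $\kappa\setminus E$ is infinite, the factor in parentheses is homeomorphic to
$I^{\kappa\setminus E}$.
\end{proof}

\begin{prop}\label{prop:cube}
The group $\Homeo(I^\kappa)$ has an Alexander contraction.
\end{prop}

\begin{proof}
Fix a homeomorphism $\theta=(\theta_1,\theta_2):X\to X\times X$ and define
\[
(C_sg)(x)=s\,g(\theta_1x)+(1-s)\,\theta_2x.
\]
Then $C_sg=A_s\circ(g\times\id)\circ\theta$, so $C_sg\in\widehat G$ by Lemma
\ref{lem:near}. We have $C_1g=g\circ\theta_1$, which gives (A1). From the
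formula,
\[
d_E(C_sg,C_sh)=s\,d_E(g,h),\qquad d_E(C_sg,C_tg)\le2|s-t|,
\]
and these are (A2) and (A3).
\end{proof}

\subsection{Balls}

Let $G=\Homeo(D^n,\partial)$, with the gauge consisting of the single metric
$d(g,h)=\sup_x|g(x)-h(x)|$.

\begin{prop}\label{prop:ball}
The group $\Homeo(D^n,\partial)$ has an Alexander contraction.
\end{prop}

\begin{proof}
Define
\[
(C_sg)(x)=
\begin{cases}
s\,g(2x), & |x|\le\frac12,\\[2pt]
\bigl(s+(1-s)(2|x|-1)\bigr)\dfrac{x}{|x|}, & \frac12\le|x|\le1.
\end{cases}
\]
The two expressions agree on $|x|=\frac12$, because $g$ fixes the boundary. From
the formula,
\[
d(C_sg,C_sh)=s\,d(g,h),\qquad d(C_sg,C_tg)\le|s-t|.
\]
For $0<s<1$ the map $C_sg$ takes $\frac12D^n$ homeomorphically onto $sD^n$, and
is a radial homeomorphism between the two complementary shells. So $C_sg\in G$
for these $s$, and by the second estimate $C_0g$ and $C_1g$ lie in $\widehat G$.

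Finally, let $r(x)=2x$ for $|x|\le\frac12$ and $r(x)=x/|x|$ otherwise. Since $g$
fixes the boundary, $C_1g=g\circ r$. This gives (A1).
\end{proof}

\subsection{Euclidean spaces and spheres}

Here we use the \textbf{stable homeomorphism theorem}: every orientation
preserving homeomorphism of $\R^n$ is a finite product of homeomorphisms, each
of which is the identity on some non-empty open set. It is classical for
$n\le3$, and is due to Kirby \cite{K69} for $n\ge5$ and to Quinn \cite{Q82} for
$n=4$.

Identify $\R^n$ with the interior of $D^n$ by a radial homeomorphism. Extension
by the identity on the boundary then places all compactly supported
homeomorphisms of $\R^n$ in $\Homeo(D^n,\partial)$. Restriction to the interior
is a continuous group homomorphism
\[
j:\Homeo(D^n,\partial)\longrightarrow\Homeo_+(\R^n).
\]
The following consequence of the stable homeomorphism theorem is well known.

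\begin{lem}\label{lem:dense}
The image of $j$ is dense.
\end{lem}

\begin{proof}
It is enough to show that each $h\in\Homeo_+(\R^n)$ agrees, on any given compact
set $K$, with a compactly supported homeomorphism. The class of those $h$ for
which this holds for all $K$ is closed under composition. So we may assume that
$h$ is the identity on an open ball $B$. Choose a compactly supported $u$ with
$K\subset u(B)$. Then $(huh^{-1})u^{-1}$ has compact support. For $x\in K$ the
point $u^{-1}x$ lies in $B$ and is fixed by $h^{-1}$, so
$huh^{-1}u^{-1}x=hx$.
\end{proof}

\begin{lem}\label{lem:fiber}
Let $\pi:Y\to X$ be a homomorphism of minimal $G$-spaces. Let $x\in X$ have
stabilizer $G_x$, and suppose that $G=KG_x$ for a compact set $K\subset G$
containing the identity. Then $\pi^{-1}(x)$ is a minimal $G_x$-space.
\end{lem}

\begin{proof}
Let $Z\subset\pi^{-1}(x)$ be non-empty, closed and $G_x$-invariant. The set
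$GZ=KZ$ is compact and $G$-invariant, so it equals $Y$. Thus any
$y\in\pi^{-1}(x)$ can be written as $kz$ with $k\in K$ and $z\in Z$. Applying
$\pi$ gives $k\in G_x$, so $y\in Z$.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
The universal minimal systems of $\Homeo(I^\kappa)$ and of
$\Homeo(D^n,\partial)$ are proximal and contractible. Those of $\Homeo_+(\R^n)$
and of $\Homeo_+(S^n)$ are proximal.
\end{thm}

\begin{proof}
The first sentence follows from Theorem \ref{thm:criterion} and Propositions
\ref{prop:cube} and \ref{prop:ball}.

By Lemma \ref{lem:dense}, a minimal $\Homeo_+(\R^n)$-space remains minimal when
$\Homeo(D^n,\partial)$ acts on it through $j$. It is therefore proximal.

Now let $G=\Homeo_+(S^n)$ and $M=\Mcal(G)$. Since $S^n$ is a minimal $G$-space,
there is a homomorphism $\pi:M\to S^n$. Fix $x\in S^n$. The stabilizer $G_x$ is
isomorphic, as a topological group, to $\Homeo_+(\R^n)$, and
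$G=SO(n+1)\,G_x$. By Lemma \ref{lem:fiber} the fiber $\pi^{-1}(x)$ is a minimal
$G_x$-space. By the previous paragraph it is proximal.

Let $m,m'\in M$. Choose $y\in S^n$ different from $x$, $\pi m$ and $\pi m'$, and
an element $g\in G$ whose iterates attract $S^n\setminus\{y\}$ to $x$. Any
cluster point of the sequence $(g^km,g^km')$ lies in
$\pi^{-1}(x)\times\pi^{-1}(x)$. The orbit closure of that cluster point meets
the diagonal, and hence so does the orbit closure of $(m,m')$.
\end{proof}

\begin{rem}
The full groups $\Homeo(S^n)$ and $\Homeo(\R^n)$ act minimally on the set of the
two orientations. By Lemma \ref{lem:fiber} and Theorem \ref{thm:main}, in each
case the universal minimal system is an extension of this two-point system with
proximal fibers.
\end{rem}

\section{The minimal subspaces of the hyperspace actions}\label{sec:hyper}

\subsection{Homomorphisms, joinings and cocycles}

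The next proposition collects standard consequences of proximality. It applies
to all the groups of Theorem \ref{thm:main}. Recall that a \textbf{cocycle} on a
$G$-space $Y$, with values in a topological group $K$, is a continuous map
$c:G\times Y\to K$ satisfying $c(gh,y)=c(g,hy)c(h,y)$. It is a
\textbf{coboundary} if $c(g,y)=u(gy)u(y)^{-1}$ for some continuous $u:Y\to K$.

\begin{prop}\label{prop:rigid}
Suppose that $\Mcal(G)$ is proximal.
\begin{enumerate}
\item There is at most one homomorphism between two minimal $G$-spaces. In
particular, no minimal $G$-space has a non-trivial automorphism.
\item Every product of minimal $G$-spaces has exactly one minimal subspace.
\item Every cocycle on a minimal $G$-space, with values in a compact group, is a
coboundary.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\phi_1,\phi_2:Y\to Y'$ be homomorphisms. The set
$\{(\phi_1y,\phi_2y):y\in Y\}$ is a minimal subspace of $Y'\times Y'$. Since
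$Y'$ is proximal, this set meets the diagonal, and so is contained in it.

(2) A minimal subspace of $\prod_\beta Y_\beta$ is the image of a homomorphism
from $\Mcal(G)$. By (1), each coordinate of this homomorphism is uniquely
determined.

(3) Let $G$ act on $Y\times K$ by $g(y,k)=(gy,c(g,y)k)$, and let $Z$ be a
minimal subspace. It projects onto $Y$. Suppose that $(y,k)$ and $(y,k')$ both
lie in $Z$. Right multiplication by $k^{-1}k'$ commutes with $G$, and it maps
$Z$ to a minimal set which meets $Z$. So it is an automorphism of $Z$, and
$k=k'$ by (1). Thus $Z$ is the graph of a map $u:Y\to K$, which is continuous
because $Z$ is compact. The invariance of $Z$ says that $u(gy)=c(g,y)u(y)$.
\end{proof}

\begin{cor}
Let $X=I^\kappa$ and $G=\Homeo(X)$, or let $X=S^n$ and $G=\Homeo_+(X)$. Every
minimal subspace of $\Exp((\Exp X)^k)$, $k\ge1$, is proximal. The product of all
these minimal subspaces has a unique minimal subspace, and it is isomorphic to
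$\Mcal(G)$.
\end{cor}

\begin{proof}
By Proposition \ref{prop:rigid}(1) there is exactly one homomorphism from
$\Mcal(G)$ to each of these subspaces. Every coordinate of the embedding in
Theorem \ref{thm:usp} is one of these homomorphisms, so together they separate
points. They therefore embed $\Mcal(G)$ in the product, and Proposition
\ref{prop:rigid}(2) gives uniqueness.
\end{proof}

\subsection{Topological consequences}

\begin{cor}
Let $G=\Homeo(I^\kappa)$. Every minimal $G$-space is path connected, and every
element of $G$ of prime order has a fixed point in every $G$-space.
\end{cor}

\begin{proof}
A minimal $G$-space is a continuous image of the contractible space $\Mcal(G)$.
This gives the first claim.

Let $g$ have prime order $\ell$. Since $\Mcal(G)$ maps to every $G$-space, it
suffices to find a fixed point of $g$ in $\Mcal(G)$. If there is none, then
$\Z/\ell\Z$ acts freely on this compact space. A partition of unity then gives
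an equivariant map from $\Mcal(G)$ to a join of finitely many copies of
$\Z/\ell\Z$. But by Dold's theorem \cite{D83}, a free $\Z/\ell\Z$-space which is
$k$-connected admits no equivariant map to a free complex of dimension at most
$k$. This contradicts the contractibility of $\Mcal(G)$.
\end{proof}

Combining Theorem \ref{thm:main} with \cite{GTZ21}, we see that the universal
minimal system of the homeomorphism group of the Hilbert cube is a contractible,
non-metrizable continuum, on which the action is proximal and every orbit is
meager.

\section{Manifolds with non-proximal minimal systems}

\subsection{Coverings}

\begin{prop}
Let $X$ be a closed connected manifold. Suppose that $\pi_1(X)$ has trivial
center and has a proper subgroup of finite index. Then $\Mcal(\Homeo_0(X))$ is
not proximal.
\end{prop}

\begin{proof}
Let $\widehat X\to X$ be a connected regular covering of finite degree greater
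than one. The group $G=\Homeo_0(X)$ is locally contractible \cite{EK71}, so each
$g\in G$ is the endpoint of an isotopy starting at the identity. Lift this
isotopy to $\widehat X$, again starting at the identity.

Under a loop of homeomorphisms, a point of $X$ traces a central element of
$\pi_1(X)$, hence the trivial element. So the endpoint of the lifted isotopy
depends only on $g$. This defines an action of $G$ on $\widehat X$, which is
continuous by local contractibility. Its orbits are open, so it is transitive,
and it commutes with the deck transformations. Thus $\widehat X$ is a minimal
$G$-space with a non-trivial automorphism, and Proposition \ref{prop:rigid}(1)
applies.
\end{proof}

This covers, for example, all closed hyperbolic manifolds. The torus requires a
different argument.

\subsection{Quasi-morphisms and surfaces}

A function $q:G\to\R$ is a \textbf{homogeneous quasi-morphism} if
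$q(g^k)=kq(g)$ for all $g\in G$ and $k\in\Z$, and its defect
\[
D=\sup_{g,h}|q(gh)-q(g)-q(h)|
\]
is finite.

\begin{prop}\label{prop:qm}
If a Polish group $G$ has a non-zero homogeneous quasi-morphism $q$ which is
bounded near the identity, then $\Mcal(G)$ is not proximal.
\end{prop}

\begin{proof}
Fix a compatible right invariant metric $d$. There are $r,B>0$ such that
$|q(g)-q(h)|\le B$ whenever $d(g,h)\le2r$. Put
\[
F(g)=\inf\Bigl\{q(h)+\frac{2B}{r}\,d(g,h)\ :\ d(g,h)\le2r\Bigr\}.
\]
Then $q-B\le F\le q$, and the elements $h$ with $d(g,h)>r$ do not affect the
infimum. It follows that $|F(g)-F(g')|\le\frac{2B}{r}d(g,g')$ whenever
$d(g,g')\le r$.

For $h\in G$ let $y_h(g)=F(gh)-F(h)$, and let $Y_0$ be the closure of
$\{y_h:h\in G\}$ in $\R^G$. By right invariance this family of functions is
equicontinuous. Moreover
\begin{equation}\label{eq:growth}
|y(g)-q(g)|\le D+B\qquad(y\in Y_0,\ g\in G).
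\end{equation}
So $Y_0$ is compact, and it is metrizable because $G$ is separable. The formula
\[
(g\cdot y)(k)=y(kg)-y(g)
\]
makes $Y_0$ a $G$-space, with $g\cdot y_h=y_{gh}$. The function $c(g,y)=y(g)$ is
a real valued cocycle on it. Choose a minimal subspace $Y\subset Y_0$ and a
point $y_0\in Y$.

Suppose that $\Mcal(G)$ is proximal. By Proposition \ref{prop:rigid}(3), for
every $a\in\R$ the cocycle $e^{iac}$ is a coboundary on $Y$. After
normalization at $y_0$, this gives a function $u_a\in C(Y)$ with
\[
u_a(g\cdot y_0)=e^{iay_0(g)}\qquad(g\in G).
\]
Fix $g$ with $q(g)>0$ and put $t_k=y_0(g^k)$. Then $t_0=0$. By
\eqref{eq:growth}, $t_k\to\infty$ and $|t_{k+1}-t_k|\le R$, where
$R=q(g)+2(D+B)$. So whenever $0\le a<b\le1/R$ there is a $k$ with
$|(b-a)t_k-\pi|\le1$, and then
\[
\|u_a-u_b\|_\infty\ge\bigl|1-e^{i(b-a)t_k}\bigr|>1.
\]
Thus $C(Y)$ is not separable, which contradicts the metrizability of $Y$.
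\end{proof}

\begin{thm}
Let $X$ be a closed connected orientable surface. Then $\Mcal(\Homeo_0(X))$ is
proximal if and only if $X$ is the sphere.
\end{thm}

\begin{proof}
Since $\Homeo_0(S^2)=\Homeo_+(S^2)$, the sphere is covered by Theorem
\ref{thm:main}. For positive genus, Bowden, Hensel and Webb \cite{BHW22} proved
that $\Homeo_0(X)$ has non-zero continuous homogeneous quasi-morphisms. Now
apply Proposition \ref{prop:qm}.
\end{proof}

\section{Open questions}

A $G$-space is strongly proximal if the orbit closure of each probability
measure on it contains a point mass. The net in the proof of Theorem
\ref{thm:criterion} collapses $\Mcal(G)$ pointwise, but pointwise convergence
along a net gives no control of measures.

\begin{problem}
For the groups of Theorem \ref{thm:main}, is $\Mcal(G)$ strongly proximal? In
other words, does it coincide with the Furstenberg boundary of $G$?
\end{problem}

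The proof for the sphere uses the fact that the complement of a point is a
Euclidean space.

\begin{problem}
Is $\Mcal(\Homeo_0(X))$ proximal for every simply connected closed
manifold~$X$?
\end{problem}

\begin{thebibliography}{GTWZ21}

\bibitem[Ale23]{A23}
J.~W. Alexander.
On the deformation of an $n$ cell.
{\em Proc. Nat. Acad. Sci. U.S.A.}, 9:406--407, 1923.

\bibitem[BCV25]{BCV25}
G.~Basso, A.~Codenotti, and A.~Vaccaro.
Surfaces and other Peano continua with no generic chain.
{\em Duke Math. J.}, 174:3135--3196, 2025.

\bibitem[BHW22]{BHW22}
J.~Bowden, S.~Hensel, and R.~Webb.
Quasi-morphisms on surface diffeomorphism groups.
{\em J. Amer. Math. Soc.}, 35:211--231, 2022.

\bibitem[BMT17]{BMT17}
I.~Ben Yaacov, J.~Melleray, and T.~Tsankov.
Metrizable universal minimal flows of Polish groups have a comeagre orbit.
{\em Geom. Funct. Anal.}, 27:67--77, 2017.

\bibitem[Cha76]{C76}
T.~A. Chapman.
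{\em Lectures on Hilbert cube manifolds}.
CBMS Regional Conference Series 28. Amer. Math. Soc., 1976.

\bibitem[Dol83]{D83}
A.~Dold.
Simple proofs of some Borsuk--Ulam results.
{\em Contemp. Math.}, 19:65--69, 1983.

\bibitem[dV93]{dV93}
J.~de~Vries.
{\em Elements of topological dynamics}.
Kluwer, Dordrecht, 1993.

\bibitem[EK71]{EK71}
R.~D. Edwards and R.~C. Kirby.
Deformations of spaces of imbeddings.
{\em Ann. of Math.}, 93:63--88, 1971.

\bibitem[GG11]{GG11}
E.~Glasner and Y.~Gutman.
Minimal hyperspace actions of homeomorphism groups of h-homogeneous spaces.
arXiv:1107.1436, 2011.

\bibitem[GG12]{GG12}
E.~Glasner and Y.~Gutman.
The universal minimal space for groups of homeomorphisms of h-homogeneous
spaces.
{\em Contemp. Math.}, 567:105--118, 2012.

\bibitem[GK90]{GK90}
K.~Goebel and W.~A. Kirk.
{\em Topics in metric fixed point theory}.
Cambridge University Press, 1990.

\bibitem[Gla76]{Gl76}
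S.~Glasner.
{\em Proximal flows}.
Lecture Notes in Mathematics 517. Springer, 1976.

\bibitem[GTWZ21]{GTWZ21}
E.~Glasner, T.~Tsankov, B.~Weiss, and A.~Zucker.
Bernoulli disjointness.
{\em Duke Math. J.}, 170:615--651, 2021.

\bibitem[GTZ21]{GTZ21}
Y.~Gutman, T.~Tsankov, and A.~Zucker.
Universal minimal flows of homeomorphism groups of high-dimensional manifolds
are not metrizable.
{\em Math. Ann.}, 379:1605--1622, 2021.

\bibitem[Gut08]{G08}
Y.~Gutman.
Minimal actions of homeomorphism groups.
{\em Fund. Math.}, 198:191--215, 2008.

\bibitem[GW03]{GW03}
E.~Glasner and B.~Weiss.
The universal minimal system for the group of homeomorphisms of the Cantor set.
{\em Fund. Math.}, 176:277--289, 2003.

\bibitem[Kir69]{K69}
R.~C. Kirby.
Stable homeomorphisms and the annulus conjecture.
{\em Ann. of Math.}, 89:575--582, 1969.

\bibitem[MNT16]{MNT16}
J.~Melleray, L.~Nguyen Van Th\'e, and T.~Tsankov.
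Polish groups with metrizable universal minimal flows.
{\em Int. Math. Res. Not.}, 2016(5):1285--1307, 2016.

\bibitem[Pes98]{P98}
V.~Pestov.
On free actions, minimal flows, and a problem by Ellis.
{\em Trans. Amer. Math. Soc.}, 350:4149--4165, 1998.

\bibitem[Pes07]{P07}
V.~Pestov.
Forty-plus annotated questions about large topological groups.
In {\em Open problems in topology II}. Elsevier, 2007.

\bibitem[Qui82]{Q82}
F.~Quinn.
Ends of maps. III. Dimensions 4 and 5.
{\em J. Differential Geom.}, 17:503--521, 1982.

\bibitem[Usp00]{U00}
V.~Uspenskij.
On universal minimal compact $G$-spaces.
{\em Topology Proc.}, 25:301--308, 2000.

\bibitem[Usp09]{U09}
V.~Uspenskij.
On extremely amenable groups of homeomorphisms.
{\em Topology Proc.}, 33:1--12, 2009.

\end{thebibliography}

\end{document}
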